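\documentclass[10pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{jensen}{Jensen's Theorem}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem*{furtherremarks}{Further remarks}

\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title[A direct proof of Jensen's theorem]{A direct proof of Jensen's theorem on infinity harmonic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Jensen's comparison theorem for the infinity Laplacian directly from the definition of viscosity solution, using one explicit test function. The point is to prove the maximum principle for $e^{\delta u}+e^{-\delta v}$ in place of $u-v$.
\end{abstract}

\maketitle

This note contains a short proof of the theorem of R.~Jensen \cite{J} that, in a bounded open set $\Omega\subseteq\R^n$, a viscosity solution of
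\begin{equation}\label{eq:pde}
-\Delta_\infty u:=-\langle D^2u\,Du,Du\rangle=0
\end{equation}
is determined by its boundary values. The proofs in \cite{J,BB,ACJ,CGW} rest on the almost everywhere twice differentiability of convex functions, and the one in \cite{PSSW} on tug-of-war games. The simplest earlier proof known to us, and the starting point for ours, is that of Armstrong and Smart \cite{AS}. It has three stages: comparison with cones, quoted from Crandall, Evans and Gariepy \cite{CEG}; a passage from \eqref{eq:pde} to a finite difference equation; and a comparison principle for that equation, whose proof goes back to Le Gruyer and Archer \cite{LA,LG}.

We use neither the theorem on cones nor a difference equation. After an exponential change of the unknowns, a single barrier gives a strict inequality, and adding two copies of it yields the theorem. No result about infinity harmonic functions is assumed.

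\begin{definition}\label{def:sub}
A function $w\in C(\Omega)$ is \emph{infinity subharmonic}, that is, a viscosity subsolution of \eqref{eq:pde}, if $\Delta_\infty\psi(z)\geq0$ whenever $\psi$ is $C^2$ near a point $z\in\Omega$ and $w-\psi$ has a local maximum at $z$. It is \emph{infinity superharmonic} if $-w$ is infinity subharmonic.
\end{definition}

Since $\Delta_\infty$ is homogeneous, positive multiples of an infinity subharmonic function are infinity subharmonic. Below, $B(p,r)$ and $\bar B(p,r)$ are the open and closed balls with center $p$ and radius $r$.

Our only lemma concerns the exponential of a subsolution. If it rises above its central value by at most $h>0$ on a ball, then it rises by \emph{strictly} less than $h/2$ on the ball of half the radius.

\begin{lem}\label{lem:half}
Let $f=e^w$, where $w$ is infinity subharmonic in $\Omega$. Let $\ep,h>0$ and $\bar B(p,2\ep)\subseteq\Omega$. Then
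\begin{equation*}
f\leq f(p)+h\ \text{ on }\bar B(p,2\ep)
\qquad\text{implies}\qquad
f<f(p)+\frac h2\ \text{ on }\bar B(p,\ep).
\end{equation*}
\end{lem}

\begin{proof}
Put $V:=B(p,2\ep)\setminus\{p\}$ and
\begin{equation*}
\psi(z):=\eta(|z-p|),\qquad \eta(t):=\log\Bigl(f(p)+\frac{ht}{2\ep}\Bigr).
\end{equation*}
In $V$ the function $\psi$ is smooth and $\Delta_\infty\psi=(\eta')^2\eta''<0$. By Definition~\ref{def:sub}, the maximum of $w-\psi$ over $\bar V$ is attained only on $\partial V=\partial B(p,2\ep)\cup\{p\}$, where $w\leq\psi$ by hypothesis. Hence $w<\psi$ in $V$, that is,
\begin{equation*}
f(z)<f(p)+\frac{h|z-p|}{2\ep}\qquad\text{for } z\in V.
\end{equation*}
This gives the conclusion for $0<|z-p|\leq\ep$, and at $z=p$ it is trivial.
\end{proof}

\begin{jensen}[\cite{J}]
Let $u,v\in C(\bar\Omega)$, with $u$ infinity subharmonic and $v$ infinity superharmonic in $\Omega$. Then
\begin{equation*}
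\max_{\bar\Omega}(u-v)=\max_{\partial\Omega}(u-v).
\end{equation*}
\end{jensen}

\begin{proof}
For $\delta>0$, set $f:=e^{\delta u}$ and $g:=e^{-\delta v}$. Since $(f+g-2)/\delta\to u-v$ uniformly on $\bar\Omega$ as $\delta\to0$, it suffices to prove, for each fixed $\delta$, that
\begin{equation}\label{eq:goal}
\max_{\bar\Omega}(f+g)\leq\max_{\partial\Omega}(f+g).
\end{equation}
Given $\ep>0$, let
\begin{equation*}
M:=\max\bigl\{f(x)+g(y):\ x,y\in\bar\Omega,\ |x-y|\leq2\ep\bigr\},
\end{equation*}
and let $K$ be the set of $p\in\R^n$ such that $f(x)+g(y)=M$ for some $x,y\in\bar\Omega\cap\bar B(p,\ep)$. The set $K$ is compact, and it is nonempty because it contains the midpoint of any maximizing pair. Fix $p\in\partial K$, together with such points $x$ and $y$.

Suppose that $\bar B(p,2\ep)\subseteq\Omega$, and put $h:=M-f(p)-g(p)\geq0$. In fact $h>0$, since otherwise the pair $(p,p)$ would show that $\bar B(p,\ep)\subseteq K$, whereas $p\in\partial K$. By the definition of $M$,
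\begin{equation*}
f\leq M-g(p)=f(p)+h\quad\text{and}\quad g\leq M-f(p)=g(p)+h\qquad\text{on }\bar B(p,2\ep).
\end{equation*}
As $\delta u$ and $-\delta v$ are infinity subharmonic, Lemma~\ref{lem:half} applies to both $f$ and $g$, and gives the contradiction
\begin{equation}\label{eq:sum}
M=f(x)+g(y)<f(p)+g(p)+h=M.
\end{equation}

Thus $\bar B(p,2\ep)$ is not contained in $\Omega$. Since it meets $\bar\Omega$, it contains a point of $\partial\Omega$, which lies within $3\ep$ of both $x$ and $y$. If $\omega$ is a common modulus of continuity for $f$ and $g$ on $\bar\Omega$, it follows that
\begin{equation*}
\max_{\bar\Omega}(f+g)\leq M=f(x)+g(y)\leq\max_{\partial\Omega}(f+g)+2\omega(3\ep).
\end{equation*}
Letting $\ep\to0$ proves \eqref{eq:goal}.
\end{proof}

\begin{furtherremarks}
We owe to \cite{AS} the use of concentric balls of radii $\ep$ and $2\ep$, and the choice of a boundary point of a set of maximizers. Lemma~\ref{lem:half} is a strict counterpart of the inequality
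\begin{equation}\label{eq:convex}
2\max_{\bar B(p,\ep)}u\leq u(p)+\max_{\bar B(p,2\ep)}u,
\end{equation}
which underlies \cite[Lemma 5]{AS} and expresses the convexity of the maximum over a ball as a function of the radius. A remark of Crandall, recorded in \cite{AS}, is that the proof there can be organized around this convexity; that approach is extended to convex Hamiltonians in \cite{ACJS}. Equality holds in \eqref{eq:convex} for every affine function, so adding two copies of \eqref{eq:convex} does not by itself give a contradiction. The case of equality is what the discrete comparison principle \cite[Lemma 4]{AS} has to handle. It does so by maximizing a second function over the set of maximum points, and then treating zero and positive slopes separately.

The other devices we use are also familiar individually. Doubling the variables is standard for viscosity solutions \cite{CIL}. Nonlinear changes of the unknown are used to gain strict inequalities by Jensen \cite{J} and by Barles and Busca \cite{BB}. Testing with a strictly concave function of the distance is the usual route to comparison with cones; see \cite{CEG} and \cite[Section 6]{L}. The simplification here is that one substitution serves two purposes, at the cost of the limit $\delta\to0$. It turns cones into strict supersolutions, so that Definition~\ref{def:sub} applies at once, and it makes \eqref{eq:sum} strict, so that no case of equality remains.

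Like the proof in \cite{AS}, ours extends to an arbitrary norm $\|\cdot\|$, with balls taken in that norm and comparison with cones taking the place of Definition~\ref{def:sub}. Only the proof of Lemma~\ref{lem:half} changes. Comparing $w$ in $V$ with the cone $a+b\|z-p\|$ that equals $\log f(p)$ at $p$ and $\log(f(p)+h)$ on $\partial B(p,2\ep)$, we get
\begin{equation*}
f\leq\sqrt{f(p)\bigl(f(p)+h\bigr)}<f(p)+\frac h2\qquad\text{on }\bar B(p,\ep).
\end{equation*}
This recovers the uniqueness of absolutely minimizing Lipschitz extensions in bounded domains for every norm on $\R^n$, since these are characterized by comparison with cones \cite{ACJ}.
\end{furtherremarks}

\begin{thebibliography}{99}

\bibitem{ACJS}
S.~N. Armstrong, M.~G. Crandall, V.~Julin, and C.~K. Smart, \emph{Convexity criteria and uniqueness of absolutely minimizing functions}, Arch. Ration. Mech. Anal. \textbf{200} (2011), 405--443. arXiv:1003.3171.

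\bibitem{AS}
S.~N. Armstrong and C.~K. Smart, \emph{An easy proof of Jensen's theorem on the uniqueness of infinity harmonic functions}, Calc. Var. Partial Differential Equations \textbf{37} (2010), 381--384. arXiv:0906.3325.

\bibitem{ACJ}
G.~Aronsson, M.~G. Crandall, and P.~Juutinen, \emph{A tour of the theory of absolutely minimizing functions}, Bull. Amer. Math. Soc. (N.S.) \textbf{41} (2004), 439--505.

\bibitem{BB}
G.~Barles and J.~Busca, \emph{Existence and comparison results for fully nonlinear degenerate elliptic equations without zeroth-order term}, Comm. Partial Differential Equations \textbf{26} (2001), 2323--2337.

\bibitem{CEG}
M.~G. Crandall, L.~C. Evans, and R.~F. Gariepy, \emph{Optimal Lipschitz extensions and the infinity Laplacian}, Calc. Var. Partial Differential Equations \textbf{13} (2001), 123--139.

\bibitem{CGW}
M.~G. Crandall, G.~Gunnarsson, and P.~Wang, \emph{Uniqueness of $\infty$-harmonic functions and the eikonal equation}, Comm. Partial Differential Equations \textbf{32} (2007), 1587--1615.

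\bibitem{CIL}
M.~G. Crandall, H.~Ishii, and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. (N.S.) \textbf{27} (1992), 1--67.

\bibitem{J}
R.~Jensen, \emph{Uniqueness of Lipschitz extensions: minimizing the sup norm of the gradient}, Arch. Rational Mech. Anal. \textbf{123} (1993), 51--74.

\bibitem{LG}
E.~Le~Gruyer, \emph{On absolutely minimizing Lipschitz extensions and PDE $\Delta_\infty(u)=0$}, NoDEA Nonlinear Differential Equations Appl. \textbf{14} (2007), 29--55.

\bibitem{LA}
E.~Le~Gruyer and J.~C. Archer, \emph{Harmonious extensions}, SIAM J. Math. Anal. \textbf{29} (1998), 279--292.

\bibitem{L}
P.~Lindqvist, \emph{Notes on the Infinity-Laplace Equation}, lecture notes, 2014. arXiv:1411.1278.

\bibitem{PSSW}
Y.~Peres, O.~Schramm, S.~Sheffield, and D.~B. Wilson, \emph{Tug-of-war and the infinity Laplacian}, J. Amer. Math. Soc. \textbf{22} (2009), 167--210.

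\end{thebibliography}

\end{document}
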